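\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\He}{\mathbf{H}}
\newcommand{\Gr}{\mathbf{G}}
\newcommand{\Ma}{\mathbf{J}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Cov}{\boldsymbol{\Sigma}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\deff}{d_{\textup{eff}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent$\boldsymbol{#1^o}$.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{innerass}{Assumption}
\newenvironment{ass}[1]{\renewcommand\theinnerass{#1}\innerass}{\endinnerass}

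\title{The critical sample size of self-concordant $M$-estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asymptotic theory predicts a chi-square type bound for the excess risk of an $M$-estimator. For self-concordant losses, Ostrovskii and Bach proved such a bound, up to a constant factor, from $O(\max\{\deff,d\log d\})$ observations, where $d$ is the dimension and $\deff$ the effective dimension. They assumed the calibrated design to be subgaussian on a whole Dikin ellipsoid.

We show that the critical sample size is of order $\max\{d,\deff\}$, and that beyond it the bound holds with its \emph{asymptotic constant}. To localize the estimator, the calibrated design needs only a fourth moment, and only at the optimum. A lower bound matches our threshold simultaneously in the two dimensions, the confidence level and the moment parameters.

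We then remove all tail assumptions on the score. In well-specified generalized linear models, the plain maximum likelihood estimator keeps its chi-square type deviations when the design has only three moments. Under misspecification, a median-of-means estimator attains them up to a constant. As applications, we remove the logarithmic factors from the known risk bound for well-specified logistic regression with non-Gaussian design. For Poisson regression with Gaussian design and signal strength $B$, we lower the sufficient sample size from $e^{B^2}d$ to $e^{B^2/2+O(B)}d$.
\end{abstract}

\section{Introduction and problem formulation}

Let $Z_1,\dots,Z_n$ be independent copies of an observation $Z$, and let $\ell_z:\R^d\to\R$ be a convex, twice continuously differentiable loss. The population and empirical risks are
\[
L(\theta):=\E[\ell_Z(\theta)],\qquad L_n(\theta):=\frac1n\sum_{i=1}^n\ell_{Z_i}(\theta).
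\]
We estimate a minimizer $\theta_*$ of $L$ by a minimizer $\wh\theta_n$ of $L_n$. Throughout, the score $\nabla\ell_Z(\theta_*)$ has mean zero, and the matrices
\[
\He:=\E[\nabla^2\ell_Z(\theta_*)],\qquad \Gr:=\E[\nabla\ell_Z(\theta_*)\nabla\ell_Z(\theta_*)^\top]
\]
are finite, with $\He\succ0$ and $\Gr\ne0$.

\subsection{The asymptotic benchmark}
Put $\Ma:=\He^{-1/2}\Gr\He^{-1/2}$. Its trace is the \emph{effective dimension} $\deff$, and we denote its operator norm by $\nu$. In a well-specified likelihood model, $\deff=d$ and $\nu=1$. Under classical regularity conditions, both $n\|\wh\theta_n-\theta_*\|_\He^2$ and $2n[L(\wh\theta_n)-L(\theta_*)]$ converge in law to the squared norm of a $\cN(0,\Ma)$ vector. With probability at least $1-e^{-t}$, the norm of such a vector is at most
\[
R_t:=\sqrt{\deff}+\sqrt{2\nu t}.
\]
The natural finite-sample targets, for an accuracy $\veps\in(0,1]$, are therefore
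\begin{equation}\label{eq:wald}
\|\wh\theta_n-\theta_*\|_\He^2\le(1+\veps)\frac{R_t^2}{n}
\end{equation}
and
\begin{equation}\label{eq:star}
L(\wh\theta_n)-L(\theta_*)\le(1+\veps)\frac{R_t^2}{2n}.\tag{$\star$}
\end{equation}
The \emph{critical sample size} is the value of $n$ from which these bounds hold with probability $1-O(e^{-t})$.

\subsection{Finite-sample regime and self-concordance}
Ostrovskii and Bach \cite{OB} studied this question for linear predictors, $\ell_Z(\theta)=\ell(Y,X^\top\theta)$. They assume that the score is $K_1$-subgaussian, and that the \emph{calibrated design} $\wt X(\theta):=\ell''(Y,X^\top\theta)^{1/2}X$ is $\bar K_2$-subgaussian at every point of a Dikin ellipsoid $\{\theta:\|\theta-\theta_*\|_\He\le r\}$. Their main results, Theorems 4.1--4.2, give
\begin{equation}\label{eq:OB}
L(\wh\theta_n)-L(\theta_*)\lesssim\frac{K_1^2\deff\,t}{n}
\quad\text{once}\quad
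n\gtrsim\max\big\{\bar K_2^4\,d(t+\log d),\ K_1^2\bar K_2^6\,\deff\,t\big\}
\end{equation}
for canonically self-concordant losses. For pseudo self-concordant losses, $\bar K_2^6$ is replaced by $\rho K_0^2\bar K_2^4$, where $\rho$ is a curvature parameter and $K_0$ the subgaussian constant of the design. They conjectured that the dependence on $d$ and $\deff$ is optimal up to the factor $\log d$, and they left open the extension to heavy-tailed distributions. Both the logarithm and the need for light tails come from a covering argument, which controls the empirical Hessian from both sides at every point of a net.

\subsection{Simple case: least-squares}
For the quadratic loss, $\wh\theta_n-\theta_*=-\He_n^{-1}\nabla L_n(\theta_*)$ with $\He_n:=\nabla^2L_n(\theta_*)$, so only a \emph{lower} bound on $\He_n$ matters. Oliveira \cite{Oli} proved that $\He_n\succcurlyeq(1-\veps)\He$ with high probability once $n\gtrsim\veps^{-2}\kappa(d+t)$, where $\kappa$ is the kurtosis of the design. His proof averages a quadratic form $Q$ over a Gaussian perturbation $\zeta$ of its argument, and rests on the identity
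\begin{equation}\label{eq:quad}
Q(u)=\E_\zeta Q(u+\zeta)-\E_\zeta Q(\zeta).
\end{equation}
A self-concordant loss is not quadratic, but its curvature is bounded below by a quadratic form damped by a seminorm. We show that such damped forms satisfy a one-sided version of \eqref{eq:quad}. This replaces the covering argument altogether.

\subsection{Contributions and outline}
Our main result can be summarized as follows, with moment constants suppressed.

\begin{theorem}[Simplified formulation of Theorems \ref{th:main}--\ref{th:lower}]
Let the loss be canonically self-concordant, let $\wt X(\theta_*)$ have bounded kurtosis, and let the score be subexponential. Then \eqref{eq:wald} holds with probability at least $1-3e^{-t}$ once
\[
n\gtrsim\veps^{-2}\max\{d+t,\ \deff+\nu t\}.
\]
For pseudo self-concordant losses, the second term is multiplied by $\rho$. Under the assumptions of \cite{OB}, the bound \eqref{eq:star} holds as well. For fixed $\veps$, neither threshold can be lowered by more than a constant factor.
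\end{theorem}

Compared with \eqref{eq:OB}, the factor $\log d$ is gone, the confidence term is additive, and the risk bound has its asymptotic constant. The lower bound proves the conjecture of \cite{OB}. The full statements also cover losses that are not of the linear prediction form.

Section~\ref{sec:ass} lists the assumptions. Section~\ref{sec:min} gives a curvature bound that needs no moment condition beyond the existence of $\He$, and Section~\ref{sec:main} derives the main results from it. In Section~\ref{sec:heavy} we drop the tail assumption on the score, which settles the heavy-tailed problem of \cite{OB}. Section~\ref{sec:appl} improves the results of \cite{CLM} and \cite{LR} on logistic and Poisson regression. Proofs are in the appendices.

\subsection{Notation}
The letters $C,c$ denote positive absolute constants, and $C_\veps$, $C_K$ constants that depend only on the subscript. We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ for $f\lesssim g\lesssim f$. In a hypothesis, $n\gtrsim g$ means $n\ge Cg$ with $C$ large enough. The Euclidean norm is $|\cdot|$, and $\|u\|_{\mathbf A}:=|\mathbf A^{1/2}u|$. We let $\|\xi\|_{\psi_2}:=\inf\{K:\E e^{\xi^2/K^2}\le e\}$, and for a vector we take the supremum over its unit marginals. Always $t\ge1$ and $\veps\in(0,1]$. A bound on $\wh\theta_n$ asserts that $L_n$ attains its minimum and that every minimizer satisfies the bound.

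\section{Assumptions and examples}\label{sec:ass}

\subsection{Self-concordance assumptions}
Let $Q_z(u):=u^\top\nabla^2\ell_z(\theta_*)u$, so that $\E Q_Z(u)=\|u\|_\He^2$. Our general results use self-concordance through a single inequality.

\begin{ass}{SC}\label{ass:SC}
There are seminorms $N_z$ on $\R^d$, measurable in $z$, such that for all $z$ and $u$,
\[
\ip{\nabla\ell_z(\theta_*+u)-\nabla\ell_z(\theta_*)}{u}\ge\frac{Q_z(u)}{1+N_z(u)}.
\]
\end{ass}

Both classes of losses in \cite{OB} satisfy it. To see this, put $\phi(s):=\ell_z(\theta_*+su)$, so that the left-hand side is $\int_0^1\phi''$.
\begin{itemize}
\item[\textbf{SCa.}] \emph{Pseudo self-concordance} \cite{Bach}: $|\ell'''|\le\ell''$. This covers the logistic, Poisson and (rescaled) pseudo-Huber losses. Take $N_z(u)=|\ip xu|$. Then $\phi''(s)\ge Q_z(u)e^{-sN_z(u)}$, and $(1-e^{-N})/N\ge1/(1+N)$.
\item[\textbf{SCb.}] \emph{Canonical self-concordance} \cite{NN}: $|\ell'''|\le2(\ell'')^{3/2}$. Take $N_z(u)=Q_z(u)^{1/2}$. Then $\phi''(s)\ge Q_z(u)/(1+sN_z(u))^2$, which integrates to the required bound.
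\end{itemize}
The second computation applies to any self-concordant function of $\theta$. The first applies to multinomial logistic regression, with $N_z(u_1,\dots,u_k)=\max_{i,j}|\ip{x}{u_i-u_j}|$.

\subsection{Distribution assumptions}
The first two assumptions concern only the point $\theta_*$.

\begin{ass}{M}\label{ass:M}
Whenever $\|u\|_\He=\|v\|_\He=1$, one has $\E[Q_Z(u)^2]\le\kappa$ and $\E[Q_Z(u)N_Z(v)]\le\tau$.
\end{ass}

\begin{ass}{S}\label{ass:S}
Whenever $b\|v\|_\Gr\le1$, one has $\log\E e^{\ip{\nabla\ell_Z(\theta_*)}{v}}\le\frac12\|v\|_\Gr^2(1+b\|v\|_\Gr)$.
\end{ass}

For linear predictors, $\kappa$ is the kurtosis of $\wt X(\theta_*)$. By Cauchy--Schwarz, one can take $\tau^2=\kappa$ under SCb. Under SCa one can take $\tau^2=\rho\kappa$, provided that $\Cov:=\E[XX^\top]\preccurlyeq\rho\He$. Assumption~\ref{ass:S} is a Bernstein condition, and it is removed in Section~\ref{sec:heavy}.

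The last assumption serves only to pass from \eqref{eq:wald} to \eqref{eq:star}. Enlarging $\tau$ if necessary, we use the same constant as in Assumption~\ref{ass:M}.

\begin{ass}{U}\label{ass:U}
Whenever $\tau\|u\|_\He\le1$, one has $L(\theta_*+u)-L(\theta_*)\le\frac12\|u\|_\He^2(1+\tau\|u\|_\He)$.
\end{ass}

For comparison, put $\He(\theta):=\E[\wt X(\theta)\wt X(\theta)^\top]$. The assumptions of \cite{OB} are
\begin{gather*}
\textbf{C: }\Cov\preccurlyeq\rho\He,\qquad
\textbf{D0: }\|\Cov^{-1/2}X\|_{\psi_2}\le K_0,\qquad
\textbf{D1: }\|\Gr^{-1/2}\nabla\ell_Z(\theta_*)\|_{\psi_2}\le K_1,\\
\textbf{D2: }\|\He^{-1/2}\wt X(\theta_*)\|_{\psi_2}\le K_2,\qquad
\textbf{D2$^*$: }\|\He(\theta)^{-1/2}\wt X(\theta)\|_{\psi_2}\le\bar K_2\ \text{ for }\|\theta-\theta_*\|_\He\le r,
\end{gather*}
where $r=1/\sqrt\rho$ under SCa and $r=1$ under SCb. They imply ours.

\begin{proposition}\label{prop:compare}
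\textup{(a)} D1 implies \ref{ass:S} with $b^2\approx K_1^2\log(eK_1)$. Under D2 one can take $\kappa\approx K_2^2\log(eK_2)$.

\noindent\textup{(b)} SCa, C, D0 and D2 imply \ref{ass:M} and \ref{ass:U} with $\tau^2\approx\rho K_0^2\log(eK_2)$.

\noindent\textup{(c)} SCb and D2$^*$ imply \ref{ass:M} and \ref{ass:U} with $\tau^2\approx\bar K_2^2\log(e\bar K_2)$.
\end{proposition}

\begin{remark}
Part (b) uses no assumption away from $\theta_*$. Under SCb, some such assumption is unavoidable for a bound on the excess risk. Take $X\sim\cN(0,1)$, an independent sign $Y$, and $\ell(y,\eta)=\varphi(\eta)-y\eta$, where $\varphi$ is even and $\varphi''(\eta)=e^{\eta^4/4}$. Then SCb holds, since $|\eta|^3\le2e^{\eta^4/8}$, and C, D0, D1, D2 hold at $\theta_*=0$. Yet $L(\theta)=\infty$ for every $\theta\ne0$.
\end{remark}

\section{Results under minimal assumptions}\label{sec:min}

For $r,\lambda>0$, define the Lindeberg-type modulus
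\[
\omega(r,\lambda):=\sup_{\|u\|_\He=\|v\|_\He=1}\E\big[Q_Z(u)\min\{1,\ rN_Z(v)+\lambda Q_Z(v)\}\big].
\]
It measures the share of $\He$ carried by observations that are very influential, or whose loss is far from quadratic at scale $r$. By dominated convergence, it tends to zero as $r,\lambda\to0$.

\begin{theorem}\label{th:curv}
Assume \ref{ass:SC}, fix $r,\lambda>0$, and let $\alpha\ge C\omega(r,\lambda)+(d+2t)/(2\lambda n)$. With probability at least $1-e^{-t}$,
\begin{equation}\label{eq:curv}
\ip{\nabla L_n(\theta_*+u)-\nabla L_n(\theta_*)}{u}\ge(1-\alpha)\|u\|_\He^2\quad\text{for all }\|u\|_\He\le r.
\end{equation}
On this event, if $\|\nabla L_n(\theta_*)\|_{\He^{-1}}<(1-\alpha)r$, then
\begin{equation}\label{eq:loc}
\|\wh\theta_n-\theta_*\|_\He\le(1-\alpha)^{-1}\|\nabla L_n(\theta_*)\|_{\He^{-1}}.
\end{equation}
Under Assumption~\ref{ass:M}, the same holds for any $\alpha\ge C\big(\tau r+\sqrt{\kappa(d+t)/n}\big)$.
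\end{theorem}

Thus linearly many observations give the empirical risk almost all of the population curvature, along every ray from $\theta_*$, up to a dimension-free radius. Under SCa or SCb the minimizer in \eqref{eq:loc} is unique. Indeed, \eqref{eq:curv} with $\alpha<1$ forces $\He_n\succ0$, and each $\ell''(y,\cdot)$ is either positive everywhere or identically zero.

\section{Main results: optimal critical sample size}\label{sec:main}

Combining Theorem~\ref{th:curv} with a sharp bound on the score gives the following.

\begin{theorem}\label{th:main}
Assume \ref{ass:SC}, \ref{ass:M} and \ref{ass:S}. Whenever
\begin{equation}\label{eq:n}
n\gtrsim\veps^{-2}\max\big\{(\kappa+b^2)(d+t),\ \tau^2(\deff+\nu t)\big\},
\end{equation}
the bound \eqref{eq:wald} holds with probability at least $1-3e^{-t}$. Under Assumption~\ref{ass:U}, so does \eqref{eq:star}.
\end{theorem}

The moment constants now affect only the sample size, and not the risk bound. If, as in \cite{OB}, a factor $K_1^2$ in the risk is acceptable, the term $b^2$ can be dropped.

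\begin{corollary}\label{cor:OB}
Assume D1 and the premise of part (b) or (c) of Proposition~\ref{prop:compare}, with $\tau$ as given there. With probability at least $1-3e^{-t}$,
\[
L(\wh\theta_n)-L(\theta_*)\lesssim\|\wh\theta_n-\theta_*\|_\He^2\lesssim\|\nabla L_n(\theta_*)\|_{\He^{-1}}^2\lesssim\frac{K_1^2(\deff+\nu t)}{n},
\]
provided that $n\gtrsim\max\{K_2^2\log(eK_2)(d+t),\ K_1^2\tau^2(\deff+\nu t)\}$.
\end{corollary}

This contains Theorems 4.1--4.2 of \cite{OB}, with smaller thresholds. In particular, $\bar K_2^6$ becomes $\bar K_2^2\log(e\bar K_2)$ in the canonical case. In the pseudo self-concordant case, $\rho K_0^2\bar K_2^4$ becomes $\rho K_0^2\log(eK_2)$ and D2$^*$ is not needed. Without D2$^*$, the threshold in \cite[Thm.~3.1]{OB} was of order $\rho\,d\,\deff$.

We now show that \eqref{eq:n} cannot be improved. Fix $d\ge1$, $p\in(0,1/2]$ and $\rho,\nu>0$. Let $X$ be drawn from $\cN(0,\Id/p)$ with probability $p$, and be zero otherwise. Let $Y=\pm\sqrt{\rho\nu}$ with equal probabilities, independently of $X$, and take
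\begin{equation}\label{eq:example}
\ell(y,\eta)=\frac{\varphi(\eta)-y\eta}{\rho},\qquad\varphi'=\arctan.
\end{equation}

\begin{theorem}\label{th:lower}
The model \eqref{eq:example} satisfies SCa, and also SCb if $\rho=1$. It has $\Ma=\nu\Id$ and satisfies \ref{ass:M}, \ref{ass:S}, \ref{ass:U} with $\kappa=3/p$, $b^2=1/p$ and $\tau^2\approx\rho/p$. For $p=1/2$ it satisfies C, D0, D1 and D2$^*$ with $K_0,K_1,\bar K_2\lesssim1$. If $t\ge7$ and
\[
n\le c\max\big\{(\kappa+b^2)(d+t),\ \tau^2(\deff+\nu t)\big\},
\]
then with probability greater than $3e^{-t}$ the set of minimizers of $L_n$ is empty or unbounded.
\end{theorem}

Here $d$, $\deff$, $\kappa$, $\tau$ and $t$ vary independently of each other. So \eqref{eq:n}, at fixed $\veps$, is the exact order of the worst-case critical sample size of $\wh\theta_n$. With $p=1/2$ and constant $t$, we get that under the assumptions of \cite{OB} this order is $\max\{d,\deff\}$ for SCb and $\max\{d,\rho\,\deff\}$ for SCa.

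\section{Heavy-tailed setup}\label{sec:heavy}

Theorem~\ref{th:main} allows the calibrated design to be heavy-tailed, but not the score. Without Assumption~\ref{ass:S}, the right-hand side of \eqref{eq:loc} may have polynomial tails. We give two ways around this.

\paragraph{Well-specified models.}
Consider a canonical generalized linear model, $\ell(y,\eta)=a(\eta)-y\eta$, whose cumulant $a:\R\to\R$ has $a''>0$. Suppose that, given $X$, the response follows the model with parameter $\eta_*=X^\top\theta_*$. Then $R_t=\sqrt d+\sqrt{2t}$. Put $\sigma^2:=a''(\eta_*)$, and let $m:=\max\{1,\sigma\}$ under SCa and $m:=\sigma$ under SCb. Define
\[
W:=mX,\qquad\Lambda(r):=\sup_{\|u\|_\He=1}\E\big[\ip Wu^2\min\{1,r|\ip Wu|\}\big].
\]

\begin{theorem}\label{th:glm}
In a well-specified model satisfying SCa or SCb, suppose that
\begin{equation}\label{eq:lind}
\Lambda\big(\sqrt{(d+t)/n}\big)\le c\,\veps^8.
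\end{equation}
Then \eqref{eq:wald} holds with probability at least $1-2e^{-t}$. In logistic regression, so does \eqref{eq:star}. In other models, \eqref{eq:star} holds if in addition \ref{ass:U} is satisfied and $n\gtrsim\veps^{-2}\tau^2(d+t)$.
\end{theorem}

If $\E|\ip Wu|^3\le\mu\|u\|_\He^3$ for all $u$, then \eqref{eq:lind} holds once $n\ge C_\veps\mu^2(d+t)$. Any bounded moment of order above two also gives a threshold linear in $d+t$. The maximum likelihood estimator can therefore concentrate much better than the score. The reason is that one observation can lower $nL_n$ by no more than its own log-likelihood ratio statistic, which has an exponential tail whatever the value of $X$. In effect, the likelihood truncates the score.

\paragraph{Misspecified models.}
In general the estimator has to change, since the sample mean is a special case of $\wh\theta_n$. Let $k$ be the smallest odd integer with $k\ge32t$. Split the sample into $k$ blocks of equal size, discarding the remainder, and let $L^{(1)},\dots,L^{(k)}$ be their empirical risks. We use the minmax median-of-means estimator of \cite{LL}:
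\[
\wt\theta_n\in\operatorname*{Argmin}_{\theta}\ \sup_{\theta'}\ \operatorname*{Median}_{j\le k}\big[L^{(j)}(\theta)-L^{(j)}(\theta')\big].
\]

\begin{theorem}\label{th:mom}
Assume \ref{ass:SC} and \ref{ass:M}, and let $n\gtrsim\max\{\kappa(d+t),\ \tau^2(\deff+\nu t)\}$. With probability at least $1-2e^{-t}$, the estimator $\wt\theta_n$ exists and
\[
\|\wt\theta_n-\theta_*\|_\He^2\lesssim\frac{\deff+\nu t}{n}.
\]
Under Assumption~\ref{ass:U}, its excess risk obeys the same bound.
\end{theorem}

The estimator is affine-equivariant and is tuned only by $t$. It avoids robust covariance estimation, which was the obstacle identified in \cite[Sec.~4]{OB}.

\section{Logistic and Poisson regression}\label{sec:appl}

In this section the model is well-specified, $d\ge2$, and $B:=\max\{e,|\theta_*|\}$. Write $\theta_*=|\theta_*|u_*$ with $|u_*|=1$, and let $\He_0:=B^{-3}u_*u_*^\top+B^{-1}(\Id-u_*u_*^\top)$. Up to constants, this is the Hessian of logistic regression with standard Gaussian design.

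\begin{corollary}\label{cor:logit}
In logistic regression, \eqref{eq:wald} and \eqref{eq:star} hold with probability at least $1-3e^{-t}$ in each of the following cases.
\begin{itemize}
\item[\textup{(a)}] $\E e^{|\ip Xv|/K}\le e$ for all $|v|=1$ and $\He\succcurlyeq\He_0/K$, for some $K\ge1$, and $n\ge C_K\veps^{-2}B\log^2(B)(d+t)$.
\item[\textup{(b)}] $X$ is centered, isotropic and log-concave, and $n\gtrsim\veps^{-2}B(d+t)$.
\end{itemize}
\end{corollary}

Case (a) includes the regular designs of Chardon, Lerasle and Mourtada \cite{CLM}. For these they prove a risk bound of order $\log^4(B)(d+t)/n$ from $B\log^4(B)(d+t)$ observations. For Gaussian design, they prove the order $(d+t)/n$ from $B(d+t)$ observations, and show that this many are necessary. Case (b) extends that threshold to all log-concave designs, with the asymptotic constant in the risk.

\begin{corollary}\label{cor:poisson}
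In Poisson regression with $X\sim\cN(0,\Id)$, the bounds \eqref{eq:wald} and \eqref{eq:star} hold with probability at least $1-2e^{-t}$ once
$n\ge C_\veps\,e^{B^2/2+C_\veps B}(d+t)$.
\end{corollary}

This model falls outside \cite{OB}, since its score has no exponential moments when $\theta_*\ne0$. Lerasle and Roche \cite{LR} obtain an excess risk of order $d/n$ from a threshold of order $e^{B^2}d$. Corollary~\ref{cor:poisson} shows that half of this exponent suffices.

\section{Related work}

\paragraph{Self-concordant analysis.}
Bach \cite{Bach} introduced pseudo self-concordance to study logistic regression. The analysis of \cite{OB} was extended to ridge penalties in \cite{MOBR}, and to general losses and confidence sets in \cite{LH}. The latter also notes the additive form $\deff+\nu t$ of the bound on the score. For logistic regression, the threshold in \cite{LH} involves $\deff\sup|X|^2/\lambda_{\min}(\He)$, which is at least of order $d\,\deff$.

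\paragraph{One-sided bounds and Gaussian smoothing.}
It is a known principle that convex problems need only a lower bound on curvature, and that such bounds survive truncation. It underlies restricted strong convexity \cite{NRWY} and Mendelson's small-ball method \cite{Men}, which work up to constant factors. The PAC-Bayesian smoothing technique comes from Audibert and Catoni \cite{AC}, and Proposition~\ref{prop:key} generalizes the argument of Oliveira \cite{Oli}. The technique is used for logistic and Poisson regression in \cite{CLM,LR}, which are the closest works to ours. Lemma~\ref{lem:score} is a Bernstein-type variant of the inequality of \cite{HKZ}, proved by the method of \cite{Zhi}. Subgaussian constants of the form $K^2\log K$ appear in \cite{JLPY}.

\paragraph{Heavy tails and likelihood ratios.}
The control of block scores in Theorem~\ref{th:mom} is due to Lugosi and Mendelson \cite{LM}. The minmax estimator was analyzed for Lipschitz losses in \cite{CLL}. The exponential tail of a one-dimensional log-likelihood ratio, used in Theorem~\ref{th:glm}, is classical. Chardon, Pathak and Zhivotovskiy \cite{CPZ} show that in dimension $d\ge3$ its design-free analogue for logistic regression loses a factor $\log(en/d)$.

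\section{Conclusion}
Self-concordant $M$-estimators obey the asymptotic chi-square type bound from order $\max\{d,\deff\}$ observations, and in general not from fewer. A fourth moment at the optimum suffices to control their curvature. Some questions remain. Our lower bound concerns $\wh\theta_n$ at fixed accuracy, and we do not claim that the powers of $\veps$ are optimal, least of all in \eqref{eq:lind}. We prove no lower bounds matching Corollaries~\ref{cor:logit}(a) and~\ref{cor:poisson}. Finally, Theorem~\ref{th:mom} gives neither the asymptotic constant nor an efficient algorithm.

\appendix
\section{Probabilistic tools}

We use the standard PAC-Bayesian inequality; see, e.g., \cite{Oli,Zhi}.

\begin{lemma}\label{lem:pac}
Let $\pi$ be a probability measure on $\R^d$ and $s>0$. Suppose that $\log\E e^{F(Z,v)}\le\Psi(v)$ for all $v$ in a Borel set $V$. With probability at least $1-e^{-s}$, every probability measure $\pi'$ on $V$ for which the integrals exist satisfies
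\[
\int\sum_{i=1}^nF(Z_i,v)\,\pi'(dv)\le n\int\Psi\,d\pi'+\mathrm{KL}(\pi',\pi)+s.
\]
\end{lemma}
\begin{proof}
Apply Markov's inequality to $\int_V\exp(\sum_iF(Z_i,v)-n\Psi(v))\,\pi(dv)$, which has mean at most one. Then use the Donsker--Varadhan formula.
\end{proof}

We always take $\pi=\cN(0,\varsigma^2\Id)$, for which $\mathrm{KL}(\cN(u,\varsigma^2\Id),\pi)=|u|^2/(2\varsigma^2)$.

\begin{lemma}\label{lem:score}
Assume \ref{ass:S}, let $\alpha\in(0,1]$, and let $n\ge8\alpha^{-2}b^2(d+t)$. With probability at least $1-2e^{-t}$,
\[
\sqrt n\,\|\nabla L_n(\theta_*)\|_{\He^{-1}}\le(1+\alpha)R_t.
\]
This remains true if $\Gr$ is replaced by a larger matrix both in \ref{ass:S} and in the definition of $R_t$.
\end{lemma}
\begin{proof}
Change coordinates so that $\He=\Id$. Put $\gamma:=\sqrt{2t/(n\nu)}$ and $\varsigma^{-2}:=\gamma\sqrt{n\deff}$. Let $\zeta$ have the law $\cN(0,\varsigma^2\Id)$ conditioned on $\|\zeta\|_\Gr^2\le2\varsigma^2\deff$. This event is symmetric and has probability at least $1/2$. Hence, for $|u|=1$, the law of $u+\zeta$ has divergence at most $1/(2\varsigma^2)+\log2$ from $\pi$, and $\E\|u+\zeta\|_\Gr^2\le\nu+\varsigma^2\deff$. Since $\deff\le\nu d$,
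\[
\|\gamma(u+\zeta)\|_\Gr^2\le2\gamma^2\nu+4\gamma^2\varsigma^2\deff\le\frac{4t+4\sqrt{2td}}{n}\le\frac{8(d+t)}n.
\]
So $b\|\gamma(u+\zeta)\|_\Gr\le\alpha$. Apply Lemma~\ref{lem:pac} with $F(z,v)=\gamma\ip{\nabla\ell_z(\theta_*)}{v}$ and $s=t-\log2$. For all $|u|=1$,
\[
\gamma n\ip{\nabla L_n(\theta_*)}{u}\le(1+\alpha)\frac{n\gamma^2}2(\nu+\varsigma^2\deff)+\frac1{2\varsigma^2}+t\le(1+\alpha)\big(2t+\gamma\sqrt{n\deff}\big).
\]
The last bracket equals $\gamma\sqrt nR_t$. We never used that $\Gr$ is the exact covariance.
\end{proof}

\begin{lemma}\label{lem:tilt}
Let $V\ge0$ satisfy $\E V=1$ and $\E V^2\le A$, and let $\|\xi\|_{\psi_2}\le K$. Put $K':=K\sqrt{\log(e^2A)}$. Then $\E[V\xi^2]\le K'^2$, and $\E[Ve^{s|\xi|}]\le1+2sK'$ for $0\le s\le1/K'$.
\end{lemma}
\begin{proof}
By Cauchy--Schwarz, $\E[Ve^{\xi^2/(2K^2)}]\le\sqrt{eA}$. Jensen's inequality under the probability measure $V\,d\Prob$ gives $\E[Ve^{\xi^2/K'^2}]\le e$, and then the first claim. Since $|x|\le(1+x^2)/2$, it also gives $\E[Ve^{|\xi|/K'}]\le e$. Hence $\E[Ve^{s|\xi|}]\le e^{sK'}\le1+2sK'$.
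\end{proof}

\section{Technical result for damped quadratic forms}

\begin{proposition}\label{prop:key}
Let $(Q_i,N_i)$ be independent copies of a pair $(Q,N)$, where $Q$ is a random positive semidefinite quadratic form on $\R^d$ with $\E Q(u)=|u|^2$, and $N$ is a random seminorm. For $\lambda>0$, put
\[
T(v):=N(v)+\lambda Q(v),\qquad\omega:=\sup_{|u|=|v|=1}\E[Q(u)\min\{1,T(v)\}].
\]
With probability at least $1-e^{-t}$,
\[
\inf_{|u|=1}\frac1n\sum_{i=1}^n\frac{Q_i(u)}{(1+N_i(u))^2}\ge1-C\omega-\frac{d+2t}{2\lambda n}.
\]
\end{proposition}

\begin{proof}
Let $\zeta\sim\cN(0,\Id/d)$ be independent of the data. Write $\bar Q,\bar N,\bar T$ for the means of $Q(\zeta),N(\zeta),T(\zeta)$ over $\zeta$. By the equivalence of Gaussian moments \cite[Cor.~3.2]{LT}, there is an absolute constant $C_0\ge1$ such that $(\E_\zeta q(\zeta)^4)^{1/4}\le C_0\E_\zeta q(\zeta)$ for every seminorm $q$. We apply this to $N$ and to $\sqrt Q$.

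\step1 We first prove the analogue of \eqref{eq:quad} for $f:=Q/(1+N)^2$. The triangle inequality gives $1+N(u)\le(1+N(u+\zeta))(1+N(\zeta))$. Therefore
\[
f(u+\zeta)\le(1+N(\zeta))^2\,\frac{Q(u+\zeta)}{(1+N(u))^2}.
\]
Expand $Q(u+\zeta)$ and average over $\zeta$. The cross term is odd in $\zeta$ and vanishes. By Cauchy--Schwarz and the equivalence of moments,
\[
\E_\zeta f(u+\zeta)\le f(u)\,\E_\zeta(1+N(\zeta))^2+\E_\zeta\big[Q(\zeta)(1+N(\zeta))^2\big]\le(1+C_0^3\bar N)^2\,(f(u)+\bar Q).
\]
Put $w:=(1+C_0^3\bar N)^{-2}$, $\chi:=\mathbf 1\{\lambda\bar Q\le1\}$ and $h(v):=\chi\cdot(wf(v)-\bar Q)$. Since $f\ge0$, we get
\begin{equation}\label{eq:smooth}
f(u)\ge\E_\zeta h(u+\zeta)\quad\text{for all }u.
\end{equation}

\step2 Next we bound the Laplace transform of $h(v)$. Let $M(v):=\min\{1,T(v)\}+\min\{1,\bar T\}$. We have
\[
1-\frac{\chi w}{(1+N(v))^2}\le\min\{1,\ \lambda\bar Q+2C_0^3\bar N+2N(v)\}\le CM(v),
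\]
so that $h(v)\ge Q(v)-\bar Q-CQ(v)M(v)$. Moreover, $|h(v)|\le Q(v)+\bar Q$ and $\lambda h(v)\ge-1$. For $x\ge-1$ one has $e^{-x}\le1-x+|x|\min\{1,|x|\}$. Since $\E\bar Q=1$, it follows that
\[
\log\E e^{-\lambda h(v)}\le-\lambda(|v|^2-1)+C\lambda\,\E\big[(Q(v)+\bar Q)M(v)\big].
\]
As $\E_\zeta T(\zeta)^2\le C_0^4\bar T^2$, the Paley--Zygmund inequality gives $\min\{1,\bar T\}\le C\,\E_\zeta\min\{1,T(\zeta)\}$. By homogeneity, for all $v',v''\in\R^d$,
\[
\E[Q(v')\min\{1,T(v'')\}]\le\omega|v'|^2(1+|v''|^2).
\]
We use this with each of $v',v''$ equal to $v$ or to its own independent copy of $\zeta$, and obtain
\[
\log\E e^{-\lambda h(v)}\le\Psi(v):=-\lambda(|v|^2-1)+C\lambda\omega(1+|v|^2)^2.
\]

\step3 For $|u|=1$ we have $\E|u+\zeta|^2=2$ and $\E|u+\zeta|^4\le C$, so $\E_\zeta\Psi(u+\zeta)\le-\lambda(1-C\omega)$. By \eqref{eq:smooth} and Lemma~\ref{lem:pac} with $\varsigma^2=1/d$, with probability at least $1-e^{-t}$, all $|u|=1$ satisfy
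\[
-\lambda\sum_{i=1}^nf_i(u)\le-\lambda\sum_{i=1}^n\E_\zeta h_i(u+\zeta)\le-\lambda n(1-C\omega)+\frac d2+t.\qedhere
\]
\end{proof}

\section{Proofs of theorems}

The upper bounds are affine-invariant. In the proofs of Theorems \ref{th:curv}, \ref{th:main}, \ref{th:glm} and \ref{th:mom} we therefore take $\He=\Id$.

\subsection{Proof of Proposition~\ref{prop:compare}}
Subgaussian constants of variables with unit second moment are at least one, and $\|\xi\|_{\psi_2}\le K$ implies $\E\xi^4\le2eK^4$.

\step1 Let $\xi:=\ip{\nabla\ell_Z(\theta_*)}{v}$ with $\|v\|_\Gr=1$. Since $\E e^{s\xi}\le1+\frac{s^2}2\E[\xi^2e^{s|\xi|}]$ for $s\ge0$, Lemma~\ref{lem:tilt} with $V=\xi^2$ gives the value of $b$. The same lemma with $\xi=\ip{\wt X(\theta_*)}{u}$, $\|u\|_\He=1$ and $V=\xi^2=Q_Z(u)$ gives the value of $\kappa$.

\step2 Under SCa, $\ell''(y,\eta+s)\le e^{|s|}\ell''(y,\eta)$. As the score is centered, Taylor's formula yields
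\begin{equation}\label{eq:upper}
L(\theta_*+u)-L(\theta_*)\le\tfrac12\E\big[Q_Z(u)e^{|\ip Xu|}\big].
\end{equation}
Let $\|u\|_\He=\|v\|_\He=1$. By C and D0, $\|\ip Xv\|_{\psi_2}\le\sqrt\rho K_0$. Apply Lemma~\ref{lem:tilt} with $V=Q_Z(u)$ and $\xi=\ip Xv$. Its first claim gives \ref{ass:M} by Cauchy--Schwarz. Its second claim, with $v=u$, gives \ref{ass:U} by \eqref{eq:upper}.

\step3 Under D2$^*$, step $1^o$ bounds the kurtosis of $\wt X(\theta)$ by some $\bar\kappa\approx\bar K_2^2\log(e\bar K_2)$ on the unit Dikin ellipsoid. We now argue as in the first step of the proof of \cite[Thm.~4.1]{OB}. For $\|u\|_\He\le1$ and $s\in[0,1]$, the function $\phi(s):=L(\theta_*+su)$ satisfies
\[
|\phi'''(s)|\le2\,\E|\ip{\wt X(\theta_*+su)}{u}|^3\le2\sqrt{\bar\kappa}\,\phi''(s)^{3/2}.
\]
Hence $\phi''(s)\le\|u\|_\He^2/(1-\sqrt{\bar\kappa}\|u\|_\He)^2$ when $\sqrt{\bar\kappa}\|u\|_\He<1$. So \ref{ass:U} holds with $\tau=6\sqrt{\bar\kappa}$, and this value is also valid in \ref{ass:M}. \qed

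\subsection{Proof of Theorem~\ref{th:curv}}
Write $u=sv$ with $|v|=1$ and $0\le s\le r$. By \ref{ass:SC}, the left-hand side of \eqref{eq:curv} is at least
\[
\frac{s^2}n\sum_{i=1}^n\frac{Q_{Z_i}(v)}{(1+rN_{Z_i}(v))^2}.
\]
Proposition~\ref{prop:key}, applied to $(Q_Z,rN_Z)$, gives \eqref{eq:curv}.

Now let $|\nabla L_n(\theta_*)|/(1-\alpha)<s\le r$. By \eqref{eq:curv}, $\ip{\nabla L_n(\theta_*+u)}{u}>0$ on the sphere $|u|=s$. By convexity, $L_n$ strictly increases along every ray from $\theta_*$ beyond this sphere. So it attains its minimum, and all minimizers lie within distance $s$ of $\theta_*$. Letting $s$ decrease proves \eqref{eq:loc}.

Under \ref{ass:M} we have $\omega(r,\lambda)\le\tau r+\lambda\kappa$, and we choose $\lambda=\sqrt{(d+t)/(\kappa n)}$. \qed

\subsection{Proofs of Theorem~\ref{th:main} and Corollary~\ref{cor:OB}}
Take $\alpha:=\veps/10$ and $r:=3R_t/\sqrt n$. By \eqref{eq:n}, Theorem~\ref{th:curv} and Lemma~\ref{lem:score} both apply with this $\alpha$, and $\tau r\le\alpha$. With probability at least $1-3e^{-t}$ we get $|\nabla L_n(\theta_*)|\le(1+\alpha)R_t/\sqrt n<(1-\alpha)r$, and then
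\[
|\wh\theta_n-\theta_*|\le\frac{1+\alpha}{1-\alpha}\,\frac{R_t}{\sqrt n}.
\]
Assumption~\ref{ass:U} costs one more factor $1+\alpha$. Since $(1+\alpha)^3/(1-\alpha)^2\le1+\veps$, the theorem follows.

Under D1, the inequality in \ref{ass:S} holds with $b=0$ and with $CK_1^2\Gr$ in place of $\Gr$. Lemma~\ref{lem:score} then gives $\sqrt n|\nabla L_n(\theta_*)|\le C'K_1R_t$ for every $n$. The corollary follows from Proposition~\ref{prop:compare} and Theorem~\ref{th:curv}, with $\alpha=1/2$ and $r=3C'K_1R_t/\sqrt n$. \qed

\subsection{Proof of Theorem~\ref{th:lower}}
\step1 We have $\varphi''=1/(1+\eta^2)$ and $|\varphi'''|=2|\eta|/(1+\eta^2)^2\le\min\{\varphi'',2(\varphi'')^{3/2}\}$. This gives the self-concordance claims. By symmetry $\theta_*=0$, so that $\Cov=\Id$, $\He=\Id/\rho$ and $\Gr=\nu\Id/\rho$. Gaussian moments give $\kappa=3/p$ and $\tau^2\approx\rho/p$. A normalized marginal of the score has Laplace transform $1+p(e^{s^2/(2p)}-1)$, which gives \ref{ass:S} with $b^2=1/p$. Assumption~\ref{ass:U} holds because $\varphi''\le1$.

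Let $p=1/2$. Then C, D0 and D1 are immediate. The ellipsoid in D2$^*$ is the ball $|\theta|\le1$. On it $\rho\He(\theta)\succcurlyeq c\Id$, and together with $\varphi''\le1$ this gives $\bar K_2\lesssim1$.

Put $y_0:=\sqrt{\rho\nu}$. The condition on $n$ implies $np\le c'\max\{1,y_0^2\}(d+t)$, where $c'$ is as small as we wish. Let $k$ be the number of nonzero $X_i$. It suffices to find, with probability at least $e^{-t/2}/8>3e^{-t}$, a direction in which $L_n$ is everywhere non-increasing.

\step2 Let $y_0\le\pi$. If $t\le d$, Markov's inequality gives $\Prob(k<d)\ge1/2$. If $t>d$, then $\Prob(k=0)\ge e^{-2np}\ge e^{-t/2}$. When $k<d$, the function $L_n$ is constant along any direction orthogonal to all the $X_i$.

\step3 Let $y_0>\pi$. With probability at least $1/2$ we have $k\le2np$. Condition on such a $k$, and assume $k\ge1$, as otherwise $L_n$ is constant. The $k$ nonzero vectors $V_i:=\sqrt p\,\mathrm{sign}(Y_i)X_i$ are independent standard Gaussian. Let $S$ be their sum and $u:=S/|S|$. The vectors $V_i-S/k$ are independent of $S$. So, given $S$, Markov's inequality shows that $\sum_i|\ip{V_i}{u}|\le|S|+2k$ with probability at least $1/2$. On this event, for every $\theta$,
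\[
n\rho\sqrt p\,\ip{\nabla L_n(\theta)}{u}\le\frac\pi2\sum_i|\ip{V_i}u|-y_0|S|\le\pi k-\frac{y_0|S|}2.
\]
The right-hand side is negative if $|S|^2/k>8\pi^2c'(d+t)$. The variable $|S|^2/k$ has the law $\chi_d^2$. For small $c'$, the inequality thus has probability at least $e^{-t/2}/2$: use $\Prob(\chi_d^2>d/3)\ge1/2$ if $t\le d$, and $\Prob(\chi_1^2>x)\ge e^{-x}/2$ if $t>d$. Multiplying the three probabilities completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:glm}}
Put $\alpha:=\veps/40$ and $r^2:=(1+\veps)R_t^2/n\le6(d+t)/n$. Since $\Lambda(sr')\le\max\{1,s\}\Lambda(r')$ for all $s,r'>0$, condition \eqref{eq:lind} gives $\Lambda(r)\le c'\alpha^8$, where $c'$ is as small as we wish. As in the proof of Theorem~\ref{th:curv}, for \eqref{eq:wald} it suffices to show that $\ip{\nabla L_n(\theta_*+u)}{u}>0$ on the sphere $|u|=r$.

\step1 We start with a single observation. Let
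\[
\xi:=Y-a'(\eta_*),\qquad U(v):=\xi\ip Xv,\qquad\Gamma:=1+\ell(Y,\eta_*)-\inf_\eta\ell(Y,\eta).
\]
Given $X$, the variable $\Gamma-1$ is the Cram\'er transform of the law of $Y$, evaluated at $Y$. Chernoff's bound on each side of the mean gives $\Prob(\Gamma-1>x\mid X)\le2e^{-x}$. Therefore
\begin{equation}\label{eq:dev}
\E[e^{(1-\alpha)\Gamma}\mid X]\le2e/\alpha.
\end{equation}
Under either SCa or SCb,
\begin{equation}\label{eq:a2}
a''(\eta_*+s)\le\frac{\sigma^2}{(1-m|s|)^2}\quad\text{for }m|s|<1.
\end{equation}
Testing the infimum at $\eta=\eta_*\pm1/(2m)$ gives $\Gamma-1\ge|\xi|/(2m)-1/2$. In particular,
\begin{equation}\label{eq:xi}
|U(v)|\le2\Gamma|\ip Wv|\quad\text{for all }v.
\end{equation}
Let $f(u):=Q_Z(u)/(1+|\ip Wu|)^2$. Since $Q_Z(u)\le\ip Wu^2$, we have $f\le1$. The quantity $\ip{\nabla\ell_Z(\theta_*+u)}{u}$ is at least $f(u)-U(u)$ by \ref{ass:SC}. By convexity, it is also at least $\ell_Z(\theta_*+u)-\ell_Z(\theta_*)\ge1-\Gamma$. Hence
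\begin{equation}\label{eq:trunc}
\ip{\nabla\ell_Z(\theta_*+u)}{u}\ge f(u)-\min\{U(u),\Gamma\}.
\end{equation}

\step2 To bound the first term, apply Proposition~\ref{prop:key} with $N=r|\ip W\cdot|$ and $\lambda=r^2/\alpha$. Here $\min\{1,T(v)\}\le(2/\alpha)\min\{1,r|\ip Wv|\}$. Splitting according to which of $|\ip Wu|$ and $|\ip Wv|$ is larger, we get $\omega\le4\Lambda(r)/\alpha$. Also $(d+2t)/(2\lambda n)\le\alpha/2$. So, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:f}
\sum_{i=1}^nf_i(u)\ge(1-\alpha)nr^2\quad\text{for all }|u|=r.
\end{equation}

\step3 Next we smooth the second term of \eqref{eq:trunc}. Put
\[
x:=\frac{\sqrt{2t}}{R_t},\qquad\gamma:=\alpha+(1-3\alpha)x\in[\alpha,1-2\alpha],\qquad\varsigma^2:=\frac r{\gamma\sqrt{nd}},
\]
and let $\zeta\sim\cN(0,\varsigma^2\Id)$. Note that $\E|\zeta|^2\le r^2/\alpha$. Define
\[
h(v):=\begin{cases}U(v)&\text{if }U(v)\le\Gamma\text{ and }\varsigma|W|\le\alpha/2,\\(1+\alpha)\Gamma&\text{otherwise.}\end{cases}
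\]
We claim that
\begin{equation}\label{eq:major}
\E_\zeta h(u+\zeta)\ge\min\{U(u),\Gamma\}\quad\text{for all }u.
\end{equation}
This is clear if $\varsigma|W|>\alpha/2$. Otherwise, for fixed $Z$, the variable $U':=U(u+\zeta)$ is Gaussian with mean $U(u)$. By \eqref{eq:xi}, its standard deviation is at most $\alpha\Gamma$. Since $h$ is a non-decreasing function of $U$, it is enough to treat the case $U(u)\le\Gamma$. A standard Gaussian $g$ satisfies $\E[g\mid g>z]\le z+1$ for $z\ge0$. Hence $\E_\zeta[U'\mathbf 1\{U'>\Gamma\}]\le(1+\alpha)\Gamma\,\Prob_\zeta(U'>\Gamma)$. This gives $\E_\zeta h(u+\zeta)\ge U(u)$, as claimed.

\step4 We now bound the Laplace transform of $h(v)$. The event
\[
\cA(v):=\{|\ip Wv|\le\alpha/2,\ \varsigma|W|\le\alpha/2\}
\]
depends only on $X$. On it, $h(v)=U(v)$ by \eqref{eq:xi}, and $Q_Z(v)\le\alpha^2$. With $s=\gamma\ip Xv$, the bound \eqref{eq:a2} gives
\[
\E[e^{\gamma h(v)}\mid X]=e^{a(\eta_*+s)-a(\eta_*)-a'(\eta_*)s}\le\exp\Big(\frac{\gamma^2Q_Z(v)}{2(1-\alpha)^2}\Big)\le1+(1+3\alpha)\frac{\gamma^2Q_Z(v)}2.
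\]
Outside $\cA(v)$ we use $\gamma h(v)\le(1-\alpha)\Gamma$ and \eqref{eq:dev}. Altogether,
\[
\log\E e^{\gamma h(v)}\le(1+3\alpha)\frac{\gamma^2|v|^2}2+\frac{2e}\alpha\,\Prob(\cA(v)^c).
\]
Markov's inequality for the function $s\mapsto s^2\min\{1,|s|\}$ gives
\[
\Prob(|\ip Wv|>\alpha/2)\le8\alpha^{-3}\Lambda(r)\,|v|^2(1+|v|/r).
\]
Moreover, $\Prob(\varsigma|W|>\alpha/2)\le4\,\Prob(|\ip W\zeta|>\alpha/2)$, because $\Prob(|g|\ge1)>1/4$. So, for $|u|=r$,
\[
\frac{2e}\alpha\,\E_\zeta\Prob(\cA(u+\zeta)^c)\le C\alpha^{-11/2}\Lambda(r)r^2\le\alpha^2r^2\le\alpha\gamma r^2.
\]

\step5 Apply Lemma~\ref{lem:pac} to $F=\gamma h$ and use \eqref{eq:major}. With probability at least $1-e^{-t}$, for all $|u|=r$,
\[
\sum_{i=1}^n\min\{U_i(u),\Gamma_i\}\le(1+3\alpha)\frac{\gamma n(r^2+d\varsigma^2)}2+\frac{r^2}{2\gamma\varsigma^2}+\frac t\gamma+\alpha nr^2.
\]
Let $y:=(1+\veps)^{-1/2}$, so that $\sqrt{d/(nr^2)}=(1-x)y$ and $2t/(nr^2)=x^2y^2$. After division by $nr^2$, the right-hand side is at most
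\[
(1+3\alpha)\Big(\frac\gamma2+(1-x)y\Big)+\frac{x^2y^2}{2\gamma}+\alpha\le x\,\frac{1+y^2}2+(1-x)y+7\alpha\le\frac{1+y^2}2+7\alpha\le1-3\alpha.
\]
Here we used $(1-3\alpha)x\le\gamma\le x+\alpha$ and $(1+y^2)/2\le1-\veps/4$. Together with \eqref{eq:trunc} and \eqref{eq:f}, this gives $\ip{\nabla L_n(\theta_*+u)}{u}\ge2\alpha r^2$ on the sphere. This proves \eqref{eq:wald}.

\step6 In logistic regression, $W=X$ and $|a''(\eta+s)-a''(\eta)|\le\min\{1,|s|\}$. Hence
\[
L(\theta_*+u)-L(\theta_*)\le\tfrac12|u|^2(1+\Lambda(r))\quad\text{for }|u|\le r.
\]
Under \ref{ass:U}, the same holds with $\tau r$ in place of $\Lambda(r)$. In both cases, \eqref{eq:star} follows from \eqref{eq:wald} applied with $\veps/3$. \qed

\subsection{Proof of Theorem~\ref{th:mom}}
Since $n\gtrsim t$, we may assume that $k$ divides $n$. Let $s:=C_1R_t/\sqrt n$, with $C_1$ a large absolute constant, and $r:=5s$. Write $g_j:=\nabla L^{(j)}(\theta_*)$ and $D_j(u):=L^{(j)}(\theta_*+u)-L^{(j)}(\theta_*)-\ip{g_j}{u}$.

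\step1 Let $\Phi:=\sup_{|u|=1}k^{-1}\sum_j\min\{1,|\ip{g_j}u|/s\}$. By symmetrization and contraction \cite[Ch.~4]{LT},
\[
\E\Phi\le\frac{\sqrt{\nu k/n}+2\sqrt{\deff/n}}s\le\frac18.
\]
The bounded differences inequality gives $\Prob(\Phi\ge1/4)\le e^{-k/32}\le e^{-t}$. Outside this event, for every $u$, fewer than $k/4$ blocks have $|\ip{g_j}u|>s|u|$.

\step2 Apply Theorem~\ref{th:curv} to every union of $\lceil k/4\rceil$ blocks, with $\alpha=1/2$ and with $t+k$ in place of $t$. The assumption on $n$ allows this. There are at most $2^k$ such unions, so with probability at least $1-e^{-t}$ the bound \eqref{eq:curv} holds for all of them. Integrating it along the segment $[0,u]$ shows that the average of $D_j(u)$ over any $\lceil k/4\rceil$ blocks is at least $|u|^2/4$, for all $|u|\le r$. Hence, for each such $u$, fewer than $k/4$ blocks have $D_j(u)<|u|^2/4$.

\step3 On both events, for every $|u|\le r$, more than half of the blocks satisfy
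\[
L^{(j)}(\theta_*+u)-L^{(j)}(\theta_*)\ge|u|^2/4-s|u|\ge-s^2.
\]
For $|u|=r$ the middle expression equals $5s^2/4$, and by convexity this lower bound persists along the ray beyond $u$. So the objective defining $\wt\theta_n$ is at most $s^2$ at $\theta_*$. Taking $\theta'=\theta_*$ shows that it exceeds $s^2$ whenever $|\theta-\theta_*|\ge r$. The objective is lower semicontinuous, so it attains its minimum, and $|\wt\theta_n-\theta_*|\le r$. Since $\tau r\le1$, the last claim follows from \ref{ass:U}. \qed

\section{Proofs for logistic and Poisson regression}

\subsection{Proof of Corollary~\ref{cor:logit}}
\step1 Suppose that, for some $\beta>0$,
\begin{equation}\label{eq:beta}
\E\big[Q_Z(u)e^{|\ip Xu|/\beta}\big]\le e\quad\text{whenever }\|u\|_\He=1.
\end{equation}
We claim that \ref{ass:M}, \ref{ass:S} and \ref{ass:U} then hold with $\kappa,b^2,\tau^2\lesssim\beta^2$. For \ref{ass:M}, use $Q_Z(u)^2\le Q_Z(u)\ip Xu^2$ and $Q_Z(u)|\ip Xv|\le Q_Z(u)|\ip Xu|+Q_Z(v)|\ip Xv|$. Next, by Jensen's inequality,
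\[
\E\big[Q_Z(v)e^{|\ip Xv|}\big]\le\|v\|_\He^2(1+2\beta\|v\|_\He)\quad\text{for }\beta\|v\|_\He\le1.
\]
This gives \ref{ass:U} by \eqref{eq:upper}. It also gives \ref{ass:S}, because $\Gr=\He$, and $|Y-a'(\eta_*)|\le1$ implies $\E e^{\ip{\nabla\ell_Z(\theta_*)}v}\le1+\frac12\E[Q_Z(v)e^{|\ip Xv|}]$. By Theorem~\ref{th:main}, it remains to bound $\beta$.

\step2 Consider case (a). Fix $u$ with $\|u\|_\He=1$, and write $u=u_1u_*+u_2v$ with $|v|=1$ and $v\perp u_*$. Put $X_1:=\ip X{u_*}$, $X_2:=\ip Xv$ and $V:=B|X_1|+|X_2|$. Since $\He\succcurlyeq\He_0/K$, we have $|\ip Xu|\le\sqrt{KB}\,V$. Also $\sigma^2\le e^{-|\theta_*||X_1|}$ and $B\le|\theta_*|+e$. With $s:=1/(6K)$, Cauchy--Schwarz gives
\begin{equation}\label{eq:sV}
\E[\sigma^2e^{sV}]\le\E e^{s(e|X_1|+|X_2|)}\le e.
\end{equation}
Hence $\E[Q_Z(u)e^{sV/2}]\le KB\,\E[\sigma^2V^2e^{sV/2}]\le C_KB$. Jensen's inequality under the probability measure $Q_Z(u)\,d\Prob$ now yields \eqref{eq:beta} with $\beta=(2/s)\sqrt{KB}\log(C_KB)$.

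\step3 In case (b), the pair $(X_1,X_2)$ has an isotropic log-concave density $q$ on the plane. By \cite[Thm.~5.14]{LV}, $q\le C$ everywhere and $q\ge c_0$ on the disc of radius $1/9$, for an absolute constant $c_0>0$. If $q(x)\ge c_0/e$, then $q\ge c_0/e$ on the convex hull of $x$ and this disc, which forces $|x|\lesssim1$. By log-concavity, it follows that $q(x)\le Ce^{-c|x|}$.

Integrating $Q_Z(u)$ over the rectangle $|x_1|\le1/(20B)$, $|x_2|\le1/20$ gives $\He\succcurlyeq c\He_0$. The upper bound on $q$ improves \eqref{eq:sV} to $\E[\sigma^2e^{sV}]\lesssim1/B$, for a small absolute constant $s$. So $\E[Q_Z(u)e^{sV/2}]\lesssim1$, and the argument of step $2^o$ gives $\beta\lesssim\sqrt B$. \qed

\subsection{Proof of Corollary~\ref{cor:poisson}}
Here $a(\eta)=e^\eta$ satisfies SCa. Let $D:=|\theta_*|$, and let $\wt\E$ denote expectation under the measure $e^{\eta_*-D^2/2}d\Prob$. Under it, $X\sim\cN(\theta_*,\Id)$ and $\eta_*=D^2+Dg$ with $g$ standard Gaussian. In particular, $\He=e^{D^2/2}(\Id+\theta_*\theta_*^\top)\succcurlyeq\Id$.

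Fix $u$ with $\|u\|_\He=1$. Under the new measure, $V:=e^{D^2/4}\ip Xu$ is Gaussian with $\wt\E V^2=1$. For $s\in[0,1]$,
\[
\E\big[Q_Z(u)e^{s|\ip Xu|}\big]\le\wt\E\big[V^2e^{s|V|}\big]\le1+Cs.
\]
So \ref{ass:U} holds with $\tau\lesssim1$, by \eqref{eq:upper}.

It remains to bound $\Lambda(r)$. The event $\{\sigma\le1\}$ contributes at most $r\,\E|\ip Xu|^3\le2r$. For any $z\ge0$, its complement contributes at most
\[
\wt\E\big[V^2\min\{1,\ r|V|e^{D^2/4+Dg/2}\}\big]\lesssim re^{D^2/4+Dz/2}+e^{-z^2/4},
\]
where we split at $g=z$ and used Cauchy--Schwarz on $\{g>z\}$. Take $z=C\sqrt{\log(e/\veps)}$. Then \eqref{eq:lind} holds once $n\gtrsim\veps^{-16}e^{D^2/2+Dz}(d+t)$, and Theorem~\ref{th:glm} applies. \qed

\end{document}
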